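\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xspace}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage[colorlinks=true, linkcolor=blue!50!black, citecolor=blue!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\alg}{\ensuremath{\textsc{Alg}}\xspace}
\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}

\tikzset{
  vertex/.style={circle, draw, fill=white, minimum size=5.5mm, inner sep=0pt, font=\small},
  blocks/.style={thick, decorate,
    decoration={snake, amplitude=0.5mm, segment length=3mm, pre length=2mm, post length=2mm}}}

\begin{document}

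\title{A short proof of the lower bound of 4\\ for online graph exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balig\'acs recently showed that no deterministic algorithm for online graph exploration is better than 4-competitive, even on subcubic planar graphs. We give a short, self-contained proof of this theorem. Its main ingredient is a building block in which the agent faces three branches, and the two that fall behind are joined into a loop. The construction works directly in the standard model, is subcubic and planar as it stands, and is analyzed by induction on a single linear inequality.
\end{abstract}

\section{Introduction}

In the \emph{online graph exploration problem} of Kalyanasundaram and Pruhs~\cite{KP94}, an agent is placed at a vertex~$v$ of an unknown connected undirected graph~$G$ with non-negative edge weights. Vertices and edges carry unique identifiers. On its first visit to a vertex, the agent is shown the incident edges, their weights, and the identifiers of their other endpoints. It pays the weight of an edge each time it uses it, and its task is to visit every vertex and come back to~$v$.

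We write $\alg(G,v)$ for the cost of a deterministic algorithm \alg, and $\opt(G)$ for the length of a shortest closed walk through all vertices. The algorithm is \emph{$\rho$-competitive} on a class of graphs if, for some constant~$C$, we have $\alg(G,v)\le\rho\cdot\opt(G)+C$ for all $G$ in the class and all~$v$. The \emph{competitive ratio} of the problem is the infimum of the values $\rho$ for which such an algorithm exists.

\paragraph*{Our results.}
We give a new proof of the best known lower bound. A graph is called \emph{subcubic} if its maximum degree is at most~3.

\begin{theorem}[Balig\'acs~\cite{Bal26a}]\label{thm:main}
For every $\rho<4$, no deterministic algorithm for online graph exploration is $\rho$-competitive on subcubic planar graphs.
\end{theorem}

The proof in~\cite{Bal26a} first reduces the problem to a variant with five additional rules. It then builds recursive blocks with two entry edges and two exit edges, bounds their cost through a recurrence of ratios, and arranges them in a long sequence of cycles. A further reduction makes the graph subcubic.

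Our proof needs neither reduction. Our blocks have one entry edge and one exit edge, so there is no case in which the agent turns back to try another entry. One linear inequality replaces the recurrence, and the final graph has just two cycles of blocks. The only external fact we use is Kuratowski's theorem. We do not reprove the equivalences between variants of the problem in~\cite{Bal26a}, which are of independent interest.

\paragraph*{Related work.}
Miyazaki, Morimoto, and Okabe~\cite{MMO09} proved a lower bound of~2 for unweighted graphs, and Brandt, Foerster, Maurer, and Wattenhofer~\cite{BFMW20} adapted their argument to tadpole graphs, that is, cycles with a pendant path. For weighted graphs, the bound was raised to $5/2$ by Dobrev, Kr\'alovi\v{c}, and Markou~\cite{DKM12}, to $10/3$ by Birx, Disser, Hopp, and Karousatou~\cite{BDHK21}, and to~4 in~\cite{Bal26a}.

We owe several ideas to these works. Recursively nested blocks, and a heavy return edge that the agent cannot tell from the way forward, come from~\cite{DKM12,BDHK21}. The idea of accounting for the first and second traversal of a block together is from~\cite{Bal26a}, and our Theorem~\ref{thm:blocks} is the analogue for our blocks of the bound on the ``core cost'' proved there. Our final graph is essentially the arrangement of~\cite{BDHK21,Bal26a} cut off after its first cycle. It can also be seen as the tadpole of~\cite{MMO09,BFMW20} with a loop in place of the pendant path. What we add is the block of Section~\ref{sec:recursion}, its analysis, and the observation that two cycles suffice.

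As for upper bounds, planar graphs admit a 16-competitive algorithm~\cite{KP94,MMS12}, and constant ratios extend to bounded genus~\cite{MMS12} and to excluded minors~\cite{BDHS26}. On general $n$-vertex graphs, the $\mathcal{O}(\log n)$ guarantee of nearest neighbor~\cite{RSL77} was improved to $\mathcal{O}(\log n/\log\log n)$ in~\cite{Bal26b,Kli26}, and very recently to a constant by Balig\'acs, Coester, and Zbysi\'nski~\cite{BCZ26}.

\section{Overview of the proof of Theorem~\ref{thm:main}}

As usual, we describe an \emph{adversary} that builds the graph during the exploration. It \emph{answers} each first visit to a vertex by listing the edges and neighbors of that vertex. If all answers agree with the final graph~$G$, then a deterministic algorithm makes the same moves when run on~$G$ itself.

We build blocks on which two traversals by the agent together cost almost four times as much as one optimal traversal that visits all vertices. A block is made from chains of smaller blocks (Figure~\ref{fig:block}). Three chains leave a common fork, and the adversary extends them until one is long enough. The other two are then joined into a loop, which an optimal walk covers without repeating a block. At the end of the long chain, the agent finds two edges of the same large weight~$W$. One leads to the exit, and the other to the unvisited far end of the loop. The agent is made to visit the loop first, so it pays $3W$ to reach the exit. A second traversal pays for the exit edge again, for a total of $4W$, while the optimal walk pays only~$W$.

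Section~\ref{sec:traversal} sets up blocks and chains. Section~\ref{sec:recursion} nests the construction until the factor~4 dominates. Section~\ref{sec:arrangement} places the blocks in a figure eight, where the agent pays for two traversals of almost every block.

\section{The block traversal problem}\label{sec:traversal}

A \emph{block} is a connected subcubic graph $B$ with non-negative integer weights and two vertices of degree one, the \emph{entry}~$s$ and the \emph{exit}~$t$. We require that $B$ remains planar when an edge $\{s,t\}$ is added, and that the \emph{length} $l_B:=d(s,t)$ is at least~1, where $d$ denotes shortest-path distance. Let $\opt_B\ge l_B$ be the length of a shortest walk from $s$ to $t$ that visits all vertices of~$B$.

A \emph{block strategy} $\A$ is an adversary that plays against an arbitrary walk starting at~$s$. It answers first visits until it declares the newly reached vertex to be~$t$. At this moment it fixes a block $B$ that agrees with all its answers, and we let $\alg_B$ be the cost of the walk so far. We call the block \emph{open} before this moment and \emph{traversed} afterwards. We require two things of~$\A$:
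\begin{itemize}
\item Up to identifiers, it produces only finitely many blocks. In particular, there is a constant $K=K(\A)$ with $l_B\le\opt_B\le K$ for all of them.
\item Every walk in an open block can be continued until the block is traversed.
\end{itemize}
The second property lets the adversary \emph{freeze} an open block at any time: it simulates such a continuation and commits to the resulting block. This agrees with all answers given so far, and the real agent has not visited the exit of the frozen block.

From now on, fix $\epsilon\in(0,1)$. Our goal is the following statement, proved in Section~\ref{sec:recursion}.

\begin{theorem}\label{thm:blocks}
There is a block strategy that guarantees $\alg_B+l_B\ge(4-\epsilon)\opt_B$ against every walk.
\end{theorem}

We combine blocks as follows. To \emph{grow a chain} from a vertex, the adversary runs a copy of $\A$ with this vertex as the entry. Whenever the last block of the chain is traversed, it starts a new copy, with fresh identifiers, whose entry is the exit just reached. A growing chain therefore always has one open block. The \emph{length} of a chain is the sum of $l_B$ over its traversed blocks.

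A chain stops growing in one of two ways: we start no new block at an exit just reached, or we freeze its open block. In both cases, the last exit is the \emph{end} of the chain, and a walk from the first entry to the end within the chain costs at least the length of the chain.

To \emph{put a fork} at a vertex $u$ of degree one, we join $u$ to a new vertex $u'$ by an edge of weight~0, and grow one chain from $u$ and two chains from~$u'$. Both $u$ and $u'$ then have degree~3.

Replacing an edge of a planar graph by a chain preserves planarity, since each block can be drawn with its entry and exit on the outer face. By Kuratowski's theorem, every graph with at most four vertices of degree greater than two is planar. These two facts will settle planarity.

Until we join their ends, our chains form a tree rooted at the agent's starting vertex. In such a tree, the agent pays a second time for every traversed block that it has retreated from.

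\begin{observation}\label{obs:tree}
Suppose that the chains form a tree and that the agent has just reached the exit $z$ of a block for the first time. Let $\T$ be the set of traversed blocks, and let $D$ be the total length of the blocks on the way from the root to~$z$. Then the agent has paid at least
\[
\sum_{B\in\T}(\alg_B+l_B)-D .
\]
\end{observation}

\begin{proof}
Let $B\in\T$. While $B$ is open, the agent can leave and re-enter it only at its entry. Its moves in $B$ during this time thus form one walk from the entry, of cost~$\alg_B$. If $B$ is not on the way from the root to~$z$, the agent has afterwards crossed $B$ from the exit back to the entry, paying at least~$l_B$ more. The blocks are edge-disjoint, so these costs add up.
\end{proof}

\section{Recursive block construction}\label{sec:recursion}

Call a block strategy \emph{$\lambda$-good} if, against every walk, it guarantees
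\[
\alg_B+\lambda\, l_B\ \ge\ (4-\epsilon)\opt_B .
\]
Each level of the recursion lowers $\lambda$ by a fixed amount.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small]
\node[vertex] (s) at (0,0) {$s$};
\node[vertex] (u) at (1.5,0) {$u$};
\node[vertex] (up) at (1.5,-1.6) {$u'$};
\node[vertex] (x) at (9,0) {$x$};
\node[vertex] (t) at (11.5,0) {$t$};
\node[vertex] (h1) at (7,-1.1) {$h_1$};
\node[vertex] (h2) at (5.5,-2.3) {$h_2$};
\node[vertex] (h) at (9,-1.8) {$h$};
\draw (s) -- node[above] {$0$} (u);
\draw (u) -- node[left] {$0$} (up);
\draw[blocks] (u) -- node[above=2pt] {$c$} (x);
\draw[blocks] (up) -- node[above=2pt] {$a$} (h1);
\draw[blocks] (up) -- node[below=2pt] {$b$} (h2);
\draw (h1) -- node[above] {$0$} (h);
\draw (h2) -- node[below] {$0$} (h);
\draw[very thick] (x) -- node[right] {$W$} (h);
\draw[very thick] (x) -- node[above] {$W$} (t);
\end{tikzpicture}
\caption{The block $B^*$, where $W=c+b$. Wavy lines are chains of smaller blocks, labeled with their lengths. Any of the three chains of the fork may be the one that ends at~$x$.}
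\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:step}
If $\lambda\ge1$ and there is a $\lambda$-good block strategy, then there is a $(\lambda-\epsilon/4)$-good block strategy.
\end{lemma}

\begin{proof}
Let $\A$ be $\lambda$-good, let $K=K(\A)$, and fix an integer $L\ge16K/\epsilon$. We describe a strategy that builds a block $B^*$ from chains grown with~$\A$ (see Figure~\ref{fig:block}).

\medskip\noindent\textbf{Construction.}
Join the entry $s$ to a vertex $u$ by an edge of weight~0, and put a fork at~$u$. Grow the three chains until one of them reaches length at least~$L$. This chain ends at the agent's current position~$x$. Let $c$ be its length and let $a\ge b$ be the lengths of the other two, so that $b\le a<L\le c$. Let $\T$ be the set of blocks traversed up to this moment.

Freeze the open blocks of the other two chains, and join their unvisited ends $h_1,h_2$ to a new vertex $h$ by edges of weight~0. Finally, join $x$ to $h$ and to the exit $t$ by two edges of weight
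\[
W:=c+b .
\]

The answer at $x$ shows the agent two new neighbors $y_1,y_2$, both via edges of weight~$W$. No answer depends on which of them is $h$ until the agent first visits one of $y_1,y_2,h_1,h_2$, so the adversary decides only then. If the visited vertex is $y_i$, it sets $h:=y_i$, and otherwise it sets $h:=y_1$. The other of the two is~$t$. Thus, after reaching $x$, the agent visits the set $H:=\{h,h_1,h_2\}$ before it visits~$t$.

\medskip\noindent\textbf{Block properties.}
The graph $B^*$ is connected and subcubic, and $s$ and $t$ have degree one. If we add the edge $\{s,t\}$ and replace each chain by an edge, only $u,u',x,h$ have degree greater than two. This gives the required planarity. Each chain has at most $L$ traversed blocks, so only finitely many graphs $B^*$ can arise. Any walk can be continued by traversing open blocks until $x$ is reached, and then walking to~$t$. Hence we have defined a block strategy.

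\medskip\noindent\textbf{Analysis.}
A path from $s$ to $x$ either follows the chain of length $c$ or uses the edge $\{h,x\}$ of weight $W\ge c$. Therefore $l_{B^*}=c+W=2c+b$, and so
\begin{equation}\label{eq:length}
\sum_{B\in\T}l_B\ =\ a+b+c\ \le\ l_{B^*}\ \le\ 2W .
\end{equation}
To visit all vertices, one can walk from the fork along one chain to $h_1$, through $h$ to $h_2$, back along the second chain to the fork, along the third chain to $x$, and on to~$t$. This passes once through each block of $\T$ and through the two frozen blocks. Using an optimal walk in each block, reversed where necessary, we get
\begin{equation}\label{eq:opt}
\opt_{B^*}\ \le\ \sum_{B\in\T}\opt_B+2K+W .
\end{equation}

The agent's cost up to its first visit to $x$ is bounded by Observation~\ref{obs:tree} with $D=c$. It then has to reach $H$, return to $x$, and take the edge to~$t$. A path between $x$ and $H$ either uses $\{x,h\}$ or passes through the fork, and the latter costs at least $c+b=W$. So the agent pays at least $3W$ more. Since $l_{B^*}=c+W$, we obtain
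\[
\alg_{B^*}+l_{B^*}\ \ge\ \sum_{B\in\T}(\alg_B+l_B)+4W .
\]
We add to this the inequality $(\lambda-1)\,l_{B^*}\ge(\lambda-1)\sum_{B\in\T}l_B$ from~\eqref{eq:length}. Then we use that $\A$ is $\lambda$-good, and apply~\eqref{eq:opt}:
\begin{align*}
\alg_{B^*}+\lambda\, l_{B^*}
&\ \ge\ \sum_{B\in\T}(\alg_B+\lambda\, l_B)+4W\\
&\ \ge\ (4-\epsilon)\sum_{B\in\T}\opt_B+4W
\ \ge\ (4-\epsilon)\opt_{B^*}+\epsilon W-8K .
\end{align*}
Finally, $W\ge L\ge16K/\epsilon$ and~\eqref{eq:length} give $\epsilon W-8K\ge\epsilon W/2\ge(\epsilon/4)\,l_{B^*}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The strategy that always presents a single edge of weight~1 is 3-good. Applying Lemma~\ref{lem:step} a total of $\lceil8/\epsilon\rceil$ times yields a $\lambda$-good strategy with $\lambda\le1$. Such a strategy is also 1-good.
\end{proof}

\section{Block arrangement}\label{sec:arrangement}

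\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small,
  dot/.style={circle, draw, fill=white, minimum size=2.5mm, inner sep=0pt}]
\node[vertex] (v) at (0,0) {$v$};
\node[vertex] (x) at (6,0) {$x$};
\node[dot] (r) at (2,-1.5) {};
\node[dot] (q) at (3,-1.5) {};
\node[dot] (e1) at (9,0.7) {};
\node[dot] (e2) at (9,-0.7) {};
\draw[blocks] (v) -- node[above=2pt] {$P$} (x);
\draw[blocks] (v) -- node[below left] {$R$} (r);
\draw[blocks] (x) -- node[below right] {$Q$} (q);
\draw (r) -- node[below] {$0$} (q);
\draw[blocks] (x) -- (e1);
\draw[blocks] (x) -- (e2);
\draw (e1) -- node[right] {$0$} (e2);
\end{tikzpicture}
\caption{The graph $G$, with the weight-0 edge of the fork at $x$ contracted. When the left cycle is closed, the far end of the loop on the right is still unvisited.}
\label{fig:eight}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \alg is $\rho$-competitive on subcubic planar graphs, with $\rho<4$ and additive constant~$C$. Choose $\epsilon\in(0,1)$ with $\rho<4-\epsilon$. Let $\A$ be the strategy of Theorem~\ref{thm:blocks}, let $K=K(\A)$, and let $L$ be any positive integer.

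\medskip\noindent\textbf{Construction.}
Grow two chains with $\A$ from the starting vertex $v$ until one of them, $P$, reaches a length $p\ge L$. End $P$ at the agent's position $x$ and put a fork at~$x$. The other chain, $R$, keeps growing. Let $r$ denote the current length of $R$, and let $q$ denote the largest current length among the three chains of the fork. Initially $q+r<p$. We stop as soon as $q+r\ge p$, at which point
\begin{equation}\label{eq:stop}
p\ \le\ q+r\ \le\ p+K .
\end{equation}
This moment does arrive. Only boundedly many vertices can be revealed before it, so otherwise the agent would eventually stop visiting new vertices. Freezing all open blocks would then give a subcubic planar graph that \alg fails to explore.

Let $z$ be the agent's position when we stop, and let $\T$ be the set of traversed blocks. The last traversal increased $r$ or $q$. Hence we can choose a chain $Q$ of the fork, of length~$q$, such that $z$ is the last exit of $R$ or of~$Q$. End that chain at $z$, and freeze the three open blocks of the other chains. Join the ends of $Q$ and $R$ by an edge of weight~0. Join the ends of the two remaining chains in the same way, so that they form a loop (see Figure~\ref{fig:eight}).

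The resulting graph $G$ is subcubic. It is planar because, with each chain replaced by an edge, only the two vertices of the fork have degree greater than two.

\medskip\noindent\textbf{Analysis.}
Walking along $P$, around the loop, along $Q$, and back along $R$ passes through every block once. Thus
\[
\opt(G)\ \le\ \sum_{B\in\T}\opt_B+3K .
\]

The agent's cost up to the stop is bounded by Observation~\ref{obs:tree}, where $D=r$ if $z$ is the end of~$R$, and $D=p+q$ if $z$ is the end of~$Q$. After the stop, the agent still has to visit the far end of the loop, which it can reach only through the fork, and then return to~$v$. This costs at least $d(z,x)+d(x,v)$. By~\eqref{eq:stop}, we have
\[
d(x,v)\ \ge\ \min\{p,\,q+r\}\ =\ p .
\]
If $z$ is the end of $R$, then $p\ge r-K=D-K$. If $z$ is the end of $Q$, then $d(z,x)\ge\min\{q,\,r+p\}\ge q-K$. In both cases, the agent pays at least $D-K$ after the stop. With Theorem~\ref{thm:blocks}, this gives
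\[
\alg(G,v)\ \ge\ \sum_{B\in\T}(\alg_B+l_B)-K\ \ge\ (4-\epsilon)\sum_{B\in\T}\opt_B-K\ \ge\ (4-\epsilon)\opt(G)-13K .
\]
Since $\opt(G)\ge d(x,v)\ge L$ and \alg is $\rho$-competitive, it follows that $(4-\epsilon-\rho)L\le C+13K$. The constants $C$ and $K$ do not depend on $L$, so this is a contradiction for large~$L$.
\end{proof}

\end{document}
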